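\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{The lattice point discrepancy of the three dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of integer points in the ball of radius $R$ centered at the origin of $\mathbb R^3$ differs from its volume by $O(R^{13/10+\varepsilon})$. The proof uses the recently obtained zero free half plane $\mathrm{Re}(s)>7/8$ for Dirichlet $L$-functions, and the best previous exponent was $55/42$. Under the Lindel\"of hypothesis for real characters we obtain the exponent $283/228$, which is smaller than $5/4$.
\end{abstract}

\maketitle

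\section{Introduction}

Let $r_d(n)$ be the number of representations of $n$ as a sum of $d$ squares. The lattice point discrepancy of the ball of radius $R$ centered at the origin of $\mathbb R^3$ is
\[
\mathcal D(R)=\sum_{0\le n\le R^2}r_3(n)-\frac{4\pi}{3}R^3 .
\]
The sphere problem asks for the order of growth of $\mathcal D(R)$, and the conjectured answer is $O(R^{1+\varepsilon})$. Its history is told in \cite{IKKN} and \cite{Kratzel}.

The exponent $1$ is correct on average. D. G. Kendall \cite{Kendall} estimated the mean square of the discrepancy of an oval over its translations. L. Colzani, B. Gariboldi and G. Gigante \cite{CGG} showed, among other things, that if one averages over the center of the ball and over the radii in $[R,R+1]$, then the $L^p$ norms with $p<4$ are $O(R)$. Here we estimate the discrepancy with no average at all.

The estimates depend on the size of Dirichlet $L$-functions. Given $1/2\le\sigma<1$, we say that $\mathrm L(\sigma)$ holds if there exists $A$ such that, for every $\varepsilon>0$, every real non principal character $\chi$ modulo $q$, and every $s$ with $\mathrm{Re}(s)\ge\sigma+\varepsilon$,
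\[
|L(s,\chi)|\le C_\varepsilon\, q^{\varepsilon}|s|^{A}.
\]
Thus $\mathrm L(1/2)$ is the Lindel\"of hypothesis for real characters, with respect to the modulus only.

\begin{theorem}\label{thm_78}
If $\mathrm L(7/8)$ holds, then for every $\varepsilon>0$ there exists $C$ such that for $R\ge2$,
\[
|\mathcal D(R)|\le CR^{13/10+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{thm_12}
If $\mathrm L(1/2)$ holds, then for every $\varepsilon>0$ there exists $C$ such that for $R\ge2$,
\[
|\mathcal D(R)|\le CR^{283/228+\varepsilon},\qquad \frac{283}{228}=\frac54-\frac1{114}=1.2412\ldots
\]
\end{theorem}

By an argument of Littlewood, recalled in Lemma \ref{lm_Littlewood}, $\mathrm L(\sigma)$ holds as soon as these $L$-functions have no zeros in $\mathrm{Re}(s)>\sigma$. The main theorem of the preprint \cite{OAI} states that no Dirichlet $L$-function vanishes in $\mathrm{Re}(s)>7/8$. See also \cite{Liu}. Using that theorem as quoted, we obtain the following.

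\begin{corollary}
For every $\varepsilon>0$ one has $\mathcal D(R)=O(R^{13/10+\varepsilon})$.
\end{corollary}

In the same way, Theorem \ref{thm_12} gives

\begin{corollary}\label{cor_GRH}
The generalized Riemann hypothesis for real Dirichlet characters implies that $\mathcal D(R)=O(R^{283/228+\varepsilon})$ for every $\varepsilon>0$.
\end{corollary}

A proof of the generalized Riemann hypothesis for Dirichlet $L$-functions has been announced in \cite{Alpoge}. We have not examined it, and so we leave Corollary \ref{cor_GRH} in conditional form.

For comparison, J.-R. Chen \cite{Chen} and I. M. Vinogradov \cite{Vinogradov} obtained the exponent $4/3$, F. Chamizo and H. Iwaniec \cite{CI} obtained $29/22=1.3181\ldots$, and D. R. Heath-Brown \cite{HB} obtained $21/16=1.3125$. Very recently C. Bellotti and B. Kerr \cite{BK} reached $55/42=1.3095\ldots$, by sharpening a character sum estimate of \cite{HB} and using the Weyl bound for $L$-functions. Improvements under conjectures on $L$-functions go back to F. Chamizo and E. Crist\'obal \cite{CC}. See also \cite{JLSX}, where the method of \cite{BK} is applied to averages of class numbers, with and without the Lindel\"of hypothesis. We know of no earlier argument that deduces an exponent smaller than $5/4$ from a hypothesis on $L$-functions.

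The exponent $5/4$ arises as follows. The quotient $\mathcal D(R)/R$ is a sum of contributions of dyadic scales $H\le R$. The contribution of the scale $H$ can be written as a sum of values $L(1,\chi)$ over about $H$ consecutive discriminants, or as an exponential sum of length $N=R^2/H^2$ with coefficients $r_3(n)$. The method of \cite{CI} uses the first form for small $H$ and the second for large $H$. The Lindel\"of hypothesis bounds the first form by $H^{1/2}$, the classical estimates of the second contain a diagonal term $N^{1/4}$, and both equal $R^{1/4}$ when $H=R^{1/2}$.

The proof of Theorem \ref{thm_78} follows this scheme. In the proof of Theorem \ref{thm_12}, instead, the two forms are used together at each scale. We first cut the singular series of $r_3(n)$ at a modulus $K$ that depends on $H$, with an error $HK^{-1/2}$, and then we transform only the truncated series. By quadratic reciprocity, the result is an average of exponential sums whose coefficients are periodic, with periods $O(K/H)$. The relevant periods are much smaller than $N^{1/2}$, and this lowers the diagonal term.

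\section{Preliminary lemmas}

In what follows $R$ is large, $X=R^2$, $e(t)=\exp(2\pi it)$, $\widehat f(\xi)=\int f(t)e(-\xi t)dt$, and $\tau(n)$ is the number of divisors of $n$. The arbitrarily small number $\varepsilon>0$ and the constant $C$, which may depend on $\varepsilon$, can change from line to line. The dyadic numbers are $1,2,4,\ldots$, and $m\sim M$ means $M\le m<2M$. A \emph{weight} is a smooth function supported in $[1/2,32]$. It may depend on the other parameters, provided that the function and each of its derivatives are bounded uniformly in them.

\begin{lemma}\label{lm_Littlewood}
Let $1/2\le\sigma<1$. If $L(s,\chi)\ne0$ for $\mathrm{Re}(s)>\sigma$ and all real non principal characters $\chi$, then $\mathrm L(\sigma)$ holds.
\end{lemma}

\begin{proof}
This is the argument of \cite[Theorem 14.2]{Titchmarsh}. Partial summation gives $|L(s,\chi)|\le Cq|s|$ for $\mathrm{Re}(s)\ge1/2$. Set $\Lambda=\log(q(2+|t|))$ and consider discs centered at $2+it$. By the Borel--Carath\'eodory theorem, $|\log L(s,\chi)|\le C\Lambda$ in the disc of radius $2-\sigma-\varepsilon/2$. In the disc of radius $1/2$ this logarithm is bounded. By the three circles theorem it is $O(\Lambda^{1-c})$ in the disc of radius $2-\sigma-\varepsilon$, with $c=c(\varepsilon)>0$.
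\end{proof}

Fix a real even smooth function $\omega$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define $\varphi$, $\Psi$ and $W$ by
\[
\widehat\varphi=\omega,\qquad \Psi(t)=\int_t^{+\infty}\varphi(u)du,\qquad W(t)=\Psi(t)-\Psi(t/2).
\]
Then $W$ is a real Schwartz function. Since $2\pi i\xi\widehat W(\xi)=\omega(2\xi)-\omega(\xi)$, its Fourier transform is supported in $\{1/2\le|\xi|\le2\}$. For $n\ge1$ set $\mathfrak S(n)=r_3(n)/(2\pi\sqrt n)$. The inequality $r_2(n)\le4\tau(n)$ gives $\mathfrak S(n)\le Cn^\varepsilon$. The two forms mentioned in the introduction are
\[
\mathcal S(H)=\sum_{n\ge1}\mathfrak S(n)W\left(\frac{n-X}{H}\right),\qquad
\mathcal V(N,w)=\frac1N\sum_{n\ge1}r_3(n)w\left(\frac nN\right)e(R\sqrt n).
\]
Trivially, for $1\le H\le R$, $N\geq1$ and every weight $w$,
\begin{equation}\label{trivial}
|\mathcal S(H)|\le CR^\varepsilon H,\qquad |\mathcal V(N,w)|\le CN^{1/2}.
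\end{equation}

\begin{lemma}\label{lm_decomposition}
Let $H_1\le R$ be dyadic and let $A\ge1$ be fixed. There exist weights $w_N$ such that
\[
\frac{|\mathcal D(R)|}{R}\le CR^\varepsilon+C\sum_{H<H_1}|\mathcal S(H)|
+C\sum_N\left(1+\frac{NH_1^2}{R^2}\right)^{-A}|\mathcal V(N,w_N)|,
\]
where $H$ and $N$ run over dyadic numbers.
\end{lemma}

\begin{proof}
The difference between $\Psi$ and the characteristic function of $(-\infty,0]$ decays rapidly, and $\Psi(t)=\Psi(t/H_1)+\sum_{H<H_1}W(t/H)$. Moreover $|\sqrt n-R|\le|n-X|/R$, so that replacing $r_3(n)$ by $2\pi R\,\mathfrak S(n)$ in the term of scale $H$ costs $O(R^\varepsilon(1+H^2/R))$. Hence
\[
\sum_{0\le n\le X}r_3(n)=\sum_{n\ge0}r_3(n)\Psi\left(\frac{n-X}{H_1}\right)+2\pi R\sum_{H<H_1}\mathcal S(H)+O(R^{1+\varepsilon}).
\]
The first sum on the right is $\int\varphi(u)\sum_{0\le n\le X+H_1u}r_3(n)du$. Set $\delta=H_1/R\le1$ and change variable by $X+H_1u=(R+\delta v)^2$, with $v\ge-R/\delta$. Then $u=2v+\delta v^2/R$ and $|u|\ge|v|$, so that the set $\{|v|\ge R/4\}$ contributes $O(1)$. The sum is therefore
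\begin{equation}\label{coarse}
\int_{\mathbb R}\psi(v)\,\#\{k\in\mathbb Z^3:|k|\le R+\delta v\}dv+O(1),
\end{equation}
where $\psi(v)=\omega(4v/R)(2+2\delta v/R)\varphi(2v+\delta v^2/R)$. This function is supported in $\{|v|\le R/2\}$ and stays in a bounded subset of the Schwartz space.

The integral in \eqref{coarse} is the sum over $\mathbb Z^3$ of a smooth function with compact support, and we apply the Poisson summation formula. Since $\varphi$ is even with integral one, the zero frequency gives
\[
\frac{4\pi}3\int_{\mathbb R}\varphi(u)(X+H_1u)_+^{3/2}du+O(1)=\frac{4\pi}3R^3+O(R).
\]
The Fourier transform of the characteristic function of the ball of radius $r$ is
\[
-\frac{r\cos(2\pi r|\xi|)}{\pi|\xi|^2}+\frac{\sin(2\pi r|\xi|)}{2\pi^2|\xi|^3}.
\]
After integration against $\psi$, the sines contribute at most
\[
C\sum_{\xi\in\mathbb Z^3\setminus\{0\}}|\xi|^{-3}(1+\delta|\xi|)^{-1}\le C\log R,
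\]
while the cosines contribute
\[
-\frac R\pi\,\mathrm{Re}\sum_{n\ge1}\frac{r_3(n)}{n}h(\delta\sqrt n)e(R\sqrt n),\qquad
h(s)=\int_{\mathbb R}\psi(v)\left(1+\frac{\delta v}R\right)e(sv)dv .
\]
Also $h$ stays in a bounded subset of the Schwartz space. The lemma follows by taking, for $t>0$,
\[
w_N(t)=(1+\delta^2N)^{A}\,t^{-1}\left(\omega(t)-\omega(2t)\right)h(\delta\sqrt{Nt}).\qedhere
\]
\end{proof}

For integers $m$ and $k\ge1$, set $g(m,k)=0$ if $(m,k)>1$, and otherwise
\[
g(m,k)=\Big(k^{-1/2}\sum_{x=1}^k e(mx^2/k)\Big)^3 .
\]

\begin{lemma}\label{lm_Gauss}
One has $|g(m,k)|\le3$ and $g(-m,k)=\overline{g(m,k)}$. Moreover, for $m\ge1$:

(1) The function $k\mapsto g(m,k)$ has period $4m$.

(2) If $k=2^ab^2q$, with $b$ and $q$ odd and $q$ squarefree, then there is a function $\xi_k$ of period $8$, bounded by $3$, such that $g(m,k)=\xi_k(m)\left(\frac mq\right)$ whenever $(m,b)=1$.
\end{lemma}

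\begin{proof}
Let $\epsilon_j$ be $1$ or $i$ according as $j\equiv1$ or $j\equiv3$ modulo $4$. For coprime $m,k\ge1$, the evaluation of Gauss sums \cite[Section 1.5]{BEW} gives
\begin{equation}\label{Gauss}
g(m,k)=\begin{cases}
\epsilon_k^3\left(\frac mk\right)&\text{if $k$ is odd},\\
0&\text{if }k\equiv2\pmod4,\\
(1+i)^3\epsilon_m^{-3}\left(\frac km\right)&\text{if }k\equiv0\pmod4 .
\end{cases}
\end{equation}
Both (1) and (2) follow from the reciprocity law for the Jacobi symbol.
\end{proof}

The next lemma is the only place where $\mathrm L(\sigma)$ is used.

\begin{lemma}\label{lm_truncation}
Let $1\le H\le R$ and $1\le K\le R^2$, and define
\[
\mathcal S(H,K)=H\sum_{m\ge1}\sum_{k\ge1}\omega\left(\frac kK\right)\frac{g(m,k)}{k^{3/2}}\,\widehat W\left(\frac{Hm}k\right)e\left(-\frac{Xm}k\right).
\]
Only the terms with $k\le2K$ and $m\le2k/H$ can be different from zero. If $\mathrm L(\sigma)$ holds, then
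\[
|\mathcal S(H)|\le2|\mathcal S(H,K)|+CR^\varepsilon HK^{\sigma-1}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from the supports of $\omega$ and $\widehat W$. Set
\[
A_k(n)=k^{-3/2}\sum_{a=1}^kg(a,k)e(-an/k).
\]
This is a multiplicative function of $k$, and the theorem of P. T. Bateman \cite{Bateman} states that for every $n\ge1$ the singular series $\sum_{k\ge1}A_k(n)$ converges to $\mathfrak S(n)$.

By \eqref{Gauss}, the function $a\mapsto g(a,p^j)$ has period $p$ if $p$ is an odd prime, and period $8$ if $p=2$. Hence $A_{p^j}(n)=0$ unless $p^j$ divides $pn$, respectively $8n$. If $p\nmid2n$, then $A_p(n)=\chi(p)/p$, where $\chi=\left(\frac{-4n}{\cdot}\right)$ is a real non principal character modulo $4n$. Therefore, for $\mathrm{Re}(s)>1$,
\[
Z_n(s)=\sum_{k\ge1}A_k(n)k^{1-s}=\frac{L(s,\chi)}{L(2s,\chi^2)}\prod_{p\mid2n}\ \sum_{j\ge0}A_{p^j}(n)p^{j(1-s)}.
\]
The right hand side is holomorphic in $\mathrm{Re}(s)>1/2$, and $Z_n(1)=\mathfrak S(n)$ by Abel's theorem. Since $|A_k(n)|\le3k^{-1/2}$, in this half plane the factor at $p$ is bounded by $3(\nu+4)$, where $p^\nu$ is the largest power of $p$ dividing $n$. The finite product is then $O(n^\varepsilon)$.

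The Mellin transform $\widetilde\omega(s)=\int_0^{+\infty}\omega(t)t^{s-1}dt$ extends meromorphically, with only a simple pole at $0$ of residue $1$, and it decays rapidly in vertical strips. Moving the line of integration to $\mathrm{Re}(s)=\sigma-1+\varepsilon$ and using $\mathrm L(\sigma)$,
\[
\sum_{k\ge1}\omega\left(\frac kK\right)A_k(n)=\frac1{2\pi i}\int_{\mathrm{Re}(s)=1}Z_n(1+s)\widetilde\omega(s)K^sds
=\mathfrak S(n)+O(n^\varepsilon K^{\sigma-1+\varepsilon}).
\]
Insert this in the definition of $\mathcal S(H)$. The error terms give $O(R^\varepsilon HK^{\sigma-1})$. By the decay of $W$, the remaining sum can be extended to all $n\in\mathbb Z$ with an error $O(R^{-2})$. Finally, by the Poisson summation formula,
\[
\sum_{n\in\mathbb Z}e\left(-\frac{an}k\right)W\left(\frac{n-X}H\right)
=H\sum_{m\equiv a\ (\mathrm{mod}\ k)}\widehat W\left(\frac{Hm}k\right)e\left(-\frac{Xm}k\right).
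\]
The term $m=0$ vanishes. After summation over $a$ and $k$, the terms $m>0$ give $\mathcal S(H,K)$ and the terms $m<0$ give its conjugate.
\end{proof}

We shall use two known estimates for oscillatory integrals and sums.

\begin{lemma}\label{lm_tools}
(1) Let $b$ be a weight. Let $\phi$ be a real smooth function on $(0,+\infty)$ that depends smoothly on parameters in a compact set. Assume that $\phi''$ never vanishes and that $\phi'(z_0)=0$, with $z_0$ in a fixed compact subset of $(0,+\infty)$. Then, uniformly for $T\ge1$, with $\pm$ the sign of $\phi''$,
\[
\int b(z)e(T\phi(z))dz=\frac{e(\pm1/8)\,b(z_0)}{|T\phi''(z_0)|^{1/2}}\,e(T\phi(z_0))+O(T^{-3/2}).
\]

(2) Let $(\kappa,\lambda)$ be one of the pairs
\[
(1/2,1/2),\qquad(2/7,4/7),\qquad(1/6,2/3),\qquad(13/84,55/84).
\]
Given $0<\gamma<1$ and $\varepsilon>0$, there exist $P$, $\eta_0>0$ and $C$ with the following property. If $\phi$ is real, if the norm of $\phi(u)-u^\gamma$ in $C^P([1,2])$ is at most $\eta_0$, and if $|T|\ge Y\ge1$, then for every interval $I\subseteq[Y,2Y]$,
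\[
\Big|\sum_{y\in I}e(T\phi(y/Y))\Big|\le C|T|^\varepsilon(|T|/Y)^\kappa Y^\lambda .
\]
\end{lemma}

\begin{proof}
Part (1) is the method of stationary phase, \cite[Theorem 7.7.5]{Hormander}. Part (2) says that these are exponent pairs, up to $\varepsilon$. The first three come from van der Corput's method, see \cite[Chapter 3]{GK}. The last one is due to J. Bourgain \cite{Bourgain}.
\end{proof}

Given a weight $w$ and $N\ge1$, define
\begin{equation}\label{def_F}
\begin{gathered}
F(x)=w(x/N)e(R\sqrt x),\qquad \Gamma(y)=\sum_{n\in\mathbb Z}F(n+y)\overline{F(n)},\\
\mathcal A(D)=\frac1D\sum_{1\le y\le D}\tau(y)|\Gamma(y)|,
\end{gathered}
\end{equation}
with $F(x)=0$ for $x\le0$. Observe that $\Gamma(0)\le CN$ and $\Gamma(-y)=\overline{\Gamma(y)}$. Averages of this type are central in \cite{CI}. The following estimate serves for both theorems.

\begin{lemma}\label{lm_correlation}
Let $R^{1/4}\le H\le R$ and $N=R^2/H^2$, and let $(\kappa,\lambda)$ be as in Lemma \ref{lm_tools}. For every $\varepsilon>0$ there exists $0<c<1$ such that, for every $1\le D\le cN$ and every $Q>0$,
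\[
\mathcal A(D)^2\le CR^\varepsilon\left(N+\frac{HD}{Q}+HD^{\lambda-\kappa}(NQ)^\kappa\right).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and the bound $\tau(y)\le Cy^\varepsilon$, it suffices to prove that for every dyadic $Y\le D$,
\begin{equation}\label{dyadic}
\sum_{y\sim Y}|\Gamma(y)|^2\le CR^\varepsilon Y\left(N+\frac{HY}Q+HY^{\lambda-\kappa}(NQ)^\kappa\right).
\end{equation}
Set $T=HY$, $L=T/N$ and $\eta=Y/N\le c$. By the Poisson summation formula, with $u=y/Y\in[1,2]$ and $v=\ell/L$,
\[
\Gamma(y)=N\sum_{\ell\in\mathbb Z}\int w(z+\eta u)\overline{w(z)}e(T\phi(z))dz,\qquad
\phi(z)=\int_0^u\frac{dt}{2\sqrt{z+\eta t}}+vz .
\]
There is an absolute constant $c_0$ such that $|\phi'(z)|\ge(1+|v|)/C$ on $[1/2,32]$ when $v\notin[1/c_0,c_0]$. Since $T\ge R^{1/4}$, repeated integrations by parts show that these $\ell$ contribute $O(1)$ in all. If $c_0L<1$ there are no other terms and \eqref{dyadic} follows. Assume then $c_0L\ge1$.

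Let $v\in[1/c_0,c_0]$. One has $\phi''>0$, and for $\eta=0$ the critical point is $(u/4v)^{2/3}$. By the implicit function theorem, if $c$ is small the critical point and the critical value $\Phi_\eta(u,v)$ are smooth functions of $(\eta,u,v)$, and
\[
\Phi_0(u,v)=c_1u^{2/3}v^{1/3},\qquad c_1=3\cdot2^{-4/3}.
\]
Apply Lemma \ref{lm_tools} (1). The remainders add up to $O(NLT^{-3/2})=O(1)$, so that
\begin{equation}\label{B}
\Gamma(y)=\left(\frac NL\right)^{1/2}\sum_{L/c_0\le\ell\le c_0L}a\left(\frac yY,\frac\ell L\right)e\left(T\Phi_\eta\left(\frac yY,\frac\ell L\right)\right)+O(1),
\end{equation}
where $a$ and its first derivatives are bounded. In particular $|\Gamma(y)|^2\le CNL=CHY$, which proves \eqref{dyadic} for $Q<1$.

Assume $1\le Q\le c_0L$. Split the range of $\ell$ in \eqref{B} into $O(L/Q)$ intervals of length $Q$, apply the Cauchy--Schwarz inequality to the sum over these intervals, expand the squares and sum over $y$. After the amplitudes are removed by partial summation, one obtains
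\begin{equation}\label{A}
\sum_{y\sim Y}|\Gamma(y)|^2\le CY+\frac{CN}Q\Big(LY+\sum_{0<|\ell-\ell'|\le Q}\ \max_{I\subseteq[Y,2Y]}\Big|\sum_{y\in I}e(f_{\ell,\ell'}(y/Y))\Big|\Big),
\end{equation}
where $I$ is an interval and, with $v'=\ell'/L$,
\[
f_{\ell,\ell'}(u)=T\left(\Phi_\eta(u,v)-\Phi_\eta(u,v')\right)=T'\left(u^{2/3}+O(\eta)\right),\qquad T'=c_1T\left(v^{1/3}-v'^{1/3}\right).
\]
Since $\Phi_\eta$ is smooth in all three variables, the term $O(\eta)$ has this size in $C^P([1,2])$ for every fixed $P$. Also, $|T'|$ is comparable to $N|\ell-\ell'|$. Hence, if $c$ is small enough, Lemma \ref{lm_tools} (2) applies, and the sums over $I$ are at most $CR^\varepsilon(NQ/Y)^\kappa Y^\lambda$. There are $O(LQ)$ pairs $(\ell,\ell')$ in \eqref{A}, and $NL=HY$. This gives \eqref{dyadic}.

Finally, if $Q>c_0L$, use the estimate just proved with $c_0L$ in place of $Q$, and observe that $HY/L=N$.
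\end{proof}

\section{The case of the half plane $\mathrm{Re}(s)>7/8$}

In this section we prove Theorem \ref{thm_78}. Character sum estimates like the next one are due to Heath-Brown \cite[Lemma 5]{HB}, and were sharpened by Bellotti and Kerr \cite[Section 3]{BK}. We claim no novelty for it, and give a short proof of the form that we need.

\begin{lemma}\label{lm_characters}
If $1\le H\le R$ and $1\le K\le R^2$, then
\[
|\mathcal S(H,K)|\le CR^\varepsilon\left(H^{1/4}K^{1/4}+H^{-1/4}K^{1/2}\right).
\]
\end{lemma}

\begin{proof}
Consider the terms with $k\sim J$, where $J\le2K$ is dyadic. In these terms $m\le M=4J/H$, and we may assume $M\ge1$. Write $k=2^ab^2q$ as in Lemma \ref{lm_Gauss} (2), expand $\xi_k$ in additive characters modulo $8$, and write $\widehat W(Hm/k)=\int W(t)e(-tHm/k)dt$. The terms under consideration are then bounded by
\begin{equation}\label{block}
CHJ^{-3/2}\sum_{a,b}\ \sum_{q\le2J/(2^ab^2)}\max_\alpha|P_{b,q}(\alpha)|,
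\end{equation}
where $q$ is always odd and squarefree, and
\[
P_{b,q}(\alpha)=\sum_{m\le M,\ (m,b)=1}\left(\frac mq\right)e(m\alpha).
\]
The trigonometric polynomial $P_{b,q}^2$ has at most $2M$ frequencies, hence
\[
\max_\alpha|P_{b,q}(\alpha)|^4\le2M\int_0^1|P_{b,q}(\alpha)|^4d\alpha .
\]
Moreover $P_{b,q}(\alpha)^2=\sum_{n\le M^2}c_n\left(\frac nq\right)$, with coefficients $|c_n|\le\tau(n)$ that do not depend on $q$. The quadratic large sieve \cite[Corollary 2]{HB_sieve} states that
\[
\sum_{q\le Z}\Big|\sum_{n\le Y}c_n\left(\frac nq\right)\Big|^2\le C(YZ)^\varepsilon(Y+Z)\sum_{n_1n_2\text{ is a square}}|c_{n_1}c_{n_2}| .
\]
The last sum has $O(Y^{1+\varepsilon})$ terms. It follows that
\[
\sum_{q\le2J}\max_\alpha|P_{b,q}(\alpha)|^4\le CR^\varepsilon M^3(J+M^2).
\]
By H\"older's inequality and the convergence of $\sum_{a,b}(2^ab^2)^{-3/4}$, the quantity \eqref{block} is at most
\[
CR^\varepsilon HJ^{-3/4}M^{3/4}\left(J^{1/4}+M^{1/2}\right)\le CR^\varepsilon\left(H^{1/4}J^{1/4}+H^{-1/4}J^{1/2}\right).
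\]
It remains to sum over $J$.
\end{proof}

\begin{lemma}\label{lm_V}
If $w$ is a weight and $1\le N\le R^{6/5}$, then $|\mathcal V(N,w)|\le CR^{3/10+\varepsilon}$.
\end{lemma}

\begin{proof}
By \eqref{trivial} we may assume $N\ge R^{3/5}$. Set $H=RN^{-1/2}$ and $D=cN^{3/2}R^{-3/5}$, with $c$ as in Lemma \ref{lm_correlation}. Then $R^{2/5}\le H\le R$ and $1\le D\le cN$. As in \cite{CI}, we join two of the three squares,
\[
N\mathcal V(N,w)=\sum_{0\le x\le32N}r_2(x)\sum_{j^2\le32N}F(x+j^2).
\]
Split the integers $j$ into $O(N/D)$ classes according to the integer part of $j^2/D$. Apply the Cauchy--Schwarz inequality to the sum over $x$ and over these classes, and then extend the sum over $x$ to all of $\mathbb Z$. This gives
\[
|\mathcal V(N,w)|^2\le\frac{CR^\varepsilon}D\sum_{\substack{j^2,\,j'^2\le32N\\|j^2-j'^2|\le D}}|\Gamma(j^2-j'^2)|
\le CR^\varepsilon\left(\frac{N^{3/2}}D+\mathcal A(D)\right).
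\]
Indeed, the equation $j^2-j'^2=y$ has $O(N^{1/2})$ solutions in this range if $y=0$, and at most $2\tau(|y|)$ otherwise. Now $N^{3/2}/D\le CR^{3/5}$, and Lemma \ref{lm_correlation} with $(\kappa,\lambda)=(1/2,1/2)$ and $Q=(D^2/N)^{1/3}$ gives
\[
\mathcal A(D)^2\le CR^\varepsilon\left(N+H(ND)^{1/3}\right)\le CR^\varepsilon\left(N+R^{4/5}N^{1/3}\right)\le CR^{6/5+\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_78}]
Fix a small $\varepsilon_0>0$ and apply Lemma \ref{lm_decomposition} with $A=1/\varepsilon_0$ and $R^{2/5+\varepsilon_0}\le H_1<2R^{2/5+\varepsilon_0}$. If $H<H_1$, Lemmas \ref{lm_truncation} and \ref{lm_characters} with $K=H^2$ give
\[
|\mathcal S(H)|\le CR^\varepsilon\left(H^{1/4}K^{1/4}+H^{-1/4}K^{1/2}+HK^{-1/8}\right)\le CR^\varepsilon H^{3/4}\le CR^{3/10+\varepsilon_0+\varepsilon}.
\]
The terms with $N\le R^{6/5}$ are estimated by Lemma \ref{lm_V}. By \eqref{trivial}, the other dyadic values of $N$ contribute at most
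\[
C\sum_{N>R^{6/5}}N^{1/2}\left(NR^{2\varepsilon_0-6/5}\right)^{-A}\le CR^{3/5-2}.
\]
Since $\varepsilon_0$ and $\varepsilon$ are arbitrary, the theorem follows.
\end{proof}

\section{The case of the Lindel\"of hypothesis}

In this section we prove Theorem \ref{thm_12}. In the two lemmas we assume $R^{1/4}\le H\le R$ and $N=R^2/H^2$. The functions $F$, $\Gamma$ and $\mathcal A$ are defined by \eqref{def_F}, with a fixed real weight $w$ equal to $1$ on $[1,16]$. Set
\[
\gamma_m(n)=\sum_{k=1}^{4m}g(m,k)e\left(\frac{kn}{4m}\right),
\]
and for $M\ge1$,
\[
\mathcal U(M)=N^{-1/2}M^{-3/2}\sup\Big|\sum_{m\sim M}a_m\sum_{n\in\mathbb Z}\gamma_m(n)e(\beta n)\overline{F(n)}\Big| ,
\]
where the supremum is over all real $\beta$ and all complex coefficients $|a_m|\le1$.

\begin{lemma}\label{lm_transform}
If $1\le K\le R^2$, then
\[
|\mathcal S(H,K)|\le C+C\sum_{M\le4K/H}\mathcal U(M),
\]
where $M$ runs over dyadic numbers.
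\end{lemma}

\begin{proof}
Fix $m\le4K/H$ and define, for $z>0$,
\[
b_m(z)=\omega(Hmz/K)\,z^{-3/2}\,\widehat W(1/z).
\]
Since $Hm/K\le4$, this is a weight, and it is supported in $[1/2,2]$. By Lemma \ref{lm_Gauss} (1), we can apply the Poisson summation formula to the sum over $k$ in each residue class modulo $4m$. With $T=X/H=NH$ and the change of variable $k=Hmz$, the terms of $\mathcal S(H,K)$ with the given $m$ add up to
\[
\frac{H^{1/2}}{4m^{3/2}}\sum_{n\in\mathbb Z}\gamma_m(n)\int b_m(z)e\left(-T\left(\frac1z+\frac{vz}4\right)\right)dz,\qquad v=\frac nN .
\]
If $v\notin[1/2,32]$, then $|z^{-2}-v/4|\ge(1+|v|)/C$ on the support of $b_m$, and two integrations by parts bound the integral by $CT^{-2}(1+|v|)^{-2}$. If $v\in[1/2,32]$, the critical point is $z=2/\sqrt v$, and there the phase equals $-T\sqrt v=-R\sqrt n$. By Lemma \ref{lm_tools} (1), in both cases the integral is
\[
T^{-1/2}w_m(v)e(-R\sqrt n)+O\left(T^{-3/2}(1+|v|)^{-2}\right),
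\]
where $w_m$ is a weight supported in $[1,16]$. Since $|\gamma_m(n)|\le12m$, the remainders contribute to $\mathcal S(H,K)$ at most
\[
CH^{1/2}NT^{-3/2}(K/H)^{1/2}=CR^{-1}(K/H)^{1/2}\le C .
\]
Hence
\[
\mathcal S(H,K)=\frac1{4N^{1/2}}\sum_{m\le4K/H}m^{-3/2}\sum_{n\ge1}\gamma_m(n)w_m(n/N)e(-R\sqrt n)+O(1).
\]
The Fourier series of $w_m$ on $[0,32]$ gives
\[
w_m(v)=w(v)\sum_{\nu\in\mathbb Z}a_{m,\nu}e(\nu v/32),\qquad|a_{m,\nu}|\le C(1+|\nu|)^{-2}.
\]
The lemma follows by splitting the range of $m$ into dyadic intervals and taking $\beta=\nu/(32N)$.
\end{proof}

The third estimate below comes from differencing by multiples of the period, a device used for characters in \cite{HB_hybrid}. The first two cover the extreme ranges of the parameters.

\begin{lemma}\label{lm_U}
For every $M\ge1$ and $1\le D\le N$,
\begin{align}
\mathcal U(M)^2&\le CR^\varepsilon MH^{4/7}N^{1/7},\label{U1}\\
\mathcal U(M)^2&\le C\left(N/M+M\right),\label{U2}\\
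\mathcal U(M)^2&\le C\left(MN/D+\mathcal A(D)\right).\label{U3}
\end{align}
\end{lemma}

\begin{proof}
The function $\sum_{m\sim M}a_m\gamma_m(n)$ is a combination, with bounded coefficients, of the $O(M^2)$ exponentials $e(kn/4m)$ with $m\sim M$, $1\le k\le4m$ and $(k,m)=1$. Therefore
\[
\mathcal U(M)\le CM^{1/2}N^{-1/2}\max_{0\le\alpha\le1}\Big|\sum_nF(n)e(\alpha n)\Big| .
\]
If $n=Yu$, with $Y$ comparable to $N$ and $1\le u\le2$, the phase $R\sqrt n+\alpha n$ is $R\sqrt Y(u^{1/2}+\alpha'u)$, where $|\alpha'|\le C/H$. By Lemma \ref{lm_tools} (2) with the pair $(2/7,4/7)$ and partial summation, the maximum is at most $CR^\varepsilon H^{2/7}N^{4/7}$. This proves \eqref{U1}.

The above frequencies $k/4m$ are distinct modulo $1$, and their mutual distances are at least $1/(16M^2)$. By the classical large sieve inequality in its dual form, see \cite[Theorem 7.7]{IK},
\[
\sum_{1\le n\le32N}\Big|\sum_{m\sim M}a_m\gamma_m(n)\Big|^2\le C(N+M^2)M^2 .
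\]
Then \eqref{U2} follows from the Cauchy--Schwarz inequality.

In order to prove \eqref{U3}, set $f(n)=e(\beta n)\overline{F(n)}$. Since $\gamma_m$ has period $4m$,
\[
\sum_n\gamma_m(n)f(n)=\frac1D\int_{-N}^{32N}\sum_{r=1}^{4m}\gamma_m(r)\sum_{\substack{t<n\le t+D\\ n\equiv r\ (\mathrm{mod}\ 4m)}}f(n)\,dt .
\]
By Parseval's identity $\sum_{r=1}^{4m}|\gamma_m(r)|^2\le Cm^2$. Moreover,
\begin{align*}
\int_{\mathbb R}\sum_{r=1}^{4m}\Big|\sum_{\substack{t<n\le t+D\\ n\equiv r\ (\mathrm{mod}\ 4m)}}f(n)\Big|^2dt
&=\sum_{|y|\le D,\ 4m\mid y}(D-|y|)\sum_nf(n+y)\overline{f(n)}\\
&\le D\sum_{|y|\le D,\ 4m\mid y}|\Gamma(y)| .
\end{align*}
Apply the Cauchy--Schwarz inequality, first in $m$ and then in $(t,r)$,
\[
\Big|\sum_{m\sim M}a_m\sum_n\gamma_m(n)f(n)\Big|^2\le\frac{CNM^3}D\sum_{m\sim M}\ \sum_{|y|\le D,\ 4m\mid y}|\Gamma(y)| .
\]
The term $y=0$ contributes at most $CMN$ to the double sum, and every $y\ne0$ occurs for at most $\tau(|y|)$ values of $m$. This proves \eqref{U3}.
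\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_12}]
Set
\[
\kappa=\frac{13}{84},\qquad\theta=\frac{2+4\kappa}{9+12\kappa}=\frac{55}{228},
\]
and observe that $11/46<\theta<1/4$. Apply Lemma \ref{lm_decomposition} with $A=1$ and $R^{1-\theta}/2<H_1\le R^{1-\theta}$. By \eqref{trivial}, the sum over $N$ is at most $CR/H_1\le CR^\theta$. It remains to show that
\[
|\mathcal S(H)|\le CR^{\theta+\varepsilon}\qquad\text{for }1\le H\le R^{1-\theta}.
\]
If $H\le R^\theta$, this is contained in \eqref{trivial}. Otherwise apply Lemma \ref{lm_truncation} with $\sigma=1/2$ and $K=H^2R^{-2\theta}$,
\[
|\mathcal S(H)|\le2|\mathcal S(H,K)|+CR^{\theta+\varepsilon}.
\]
The sum $\mathcal S(H,K)$ vanishes if $4K/H<1$. We may then assume $H\ge R^{2\theta}/4\ge R^{1/4}$, and by Lemma \ref{lm_transform} it suffices to prove that
\begin{equation}\label{goal}
\mathcal U(M)^2\le CR^{2\theta+\varepsilon}\qquad\text{for }1\le M\le4HR^{-2\theta}.
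\end{equation}

Assume first $H\le R^{1-2\theta}$. By \eqref{U1}, and since $\theta>11/46$,
\[
\mathcal U(M)^2\le CR^{2/7-2\theta+\varepsilon}H^{9/7}\le CR^{(11-32\theta)/7+\varepsilon}\le CR^{2\theta+\varepsilon}.
\]

Assume next $M\ge NR^{-2\theta}$. By \eqref{U2}, and since $\theta>1/5$,
\[
\mathcal U(M)^2\le C\left(R^{2\theta}+R^{1-3\theta}\right)\le CR^{2\theta}.
\]

Assume finally $R^{1-2\theta}<H\le R^{1-\theta}$ and $M<NR^{-2\theta}$. Then $R^{2\theta}\le N<R^{4\theta}$ and $M\le4\min\{N,H\}R^{-2\theta}$. Choose
\[
D=N\min\{N,H\}R^{-4\theta},\qquad Q=HDR^{-4\theta}.
\]
Since $NH^2=R^2$, one has $R^{2\theta}\le\min\{N,H\}\le R^{2/3}$. Hence $1\le D\le cN$ for large $R$, with $c$ as in Lemma \ref{lm_correlation}, and also $MN/D\le4R^{2\theta}$. That lemma, with the pair $(\kappa,\kappa+1/2)$, gives
\[
\mathcal A(D)^2\le CR^{4\theta+\varepsilon}\left(1+Q^{1+\kappa}N^\kappa D^{-1/2}\right).
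\]
By \eqref{U3}, the estimate \eqref{goal} follows once we check that $E=Q^{1+\kappa}N^\kappa D^{-1/2}\le1$.

If $N\le R^{2/3}$, then $D=N^2R^{-4\theta}$ and $Q=N^{3/2}R^{1-8\theta}$. For fixed $R$, the quantity $E$ is proportional to $N^{(1+5\kappa)/2}$, and it increases with $N$. If $N\ge R^{2/3}$, then $D=N^{1/2}R^{1-4\theta}$ and $Q=R^{2-8\theta}$. Now $E$ is proportional to $N^{\kappa-1/4}$, and it decreases. The maximum is therefore attained at $N=R^{2/3}$, where
\[
\frac{\log E}{\log R}=(2-8\theta)(1+\kappa)+\frac{2\kappa}3-\frac23+2\theta=\frac23\big(2+4\kappa-(9+12\kappa)\theta\big)=0 .
\]
This proves \eqref{goal}. Hence $|\mathcal D(R)|\le CR^{1+\theta+\varepsilon}$, and $1+\theta=283/228$.
\end{proof}

\begin{remark}
Bourgain's exponent pair is not needed to go below $5/4$. The above proof holds word for word with the classical pair $(1/6,2/3)$, that is with $\kappa=1/6$ and $\theta=8/33$, and it then gives the exponent $41/33=1.2424\ldots$
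\end{remark}

\end{document}
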